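\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}

\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bx}{{\bm\xi}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\ii}{{\bar\imath}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mL}{\mathfrak{L}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
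\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\begin{document}

\title[The bracket rule on quiver varieties]{The bracket rule for torus fixed points on cyclic quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E10, 17B10}

\begin{abstract}
Sam and Tingley used a torus action on Nakajima's quiver varieties to label the vertices of each highest weight $\asl_n$ crystal by multi-partitions, in a way that depends on a slope datum. For aligned slope data they determined which multi-partitions occur, and showed that the crystal operators are given by a bracket rule. Here we give a simpler proof. The geometry shows easily that each string of the crystal adds boxes from the top down, and a counting argument shows that the bracket rule is the only possibility with this property. The same proof establishes the bracket rule for slope data that are not aligned.
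\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The basic crystal $B(\Lambda_0)$ of $\asl_n$ has many models in which the vertices are partitions, and an operator is computed by listing the addable and removable boxes of one color in some order and canceling brackets. The first is due to Misra and Miwa \cite{MM}. Berg \cite{Berg} found another, and Fayers \cite{Fayers} showed, by a detailed study of rank two subcrystals, that uncountably many orders work. Sam and Tingley \cite{ST} explained these models geometrically and extended them to every level. They send an irreducible component $Z$ of a Lagrangian quiver variety to the torus fixed point that attracts its generic point. The direction of flow is a slope datum $\bx$, and the fixed point is a multi-partition $M_\bx(Z)$. Their main result is that, for general aligned $\bx$, the map $M_\bx$ is a bijection onto the $\bx$-regular multi-partitions and carries the geometric crystal operators to the bracket operators.

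The hard part is the statement about operators. In \cite[\S7.2]{ST} it is proved by computing the socle of a generic point of $Z$, together with its filtration by height. This requires local coordinates around each fixed point, rank estimates, an explicit tangent vector for each canceling pair of brackets, and a deformation along a generic combination of these vectors.

We show that this computation can be dropped. Fix a color $\ii$. The proof has three steps.
\begin{enumerate}
\item Along an $\ii$-string of components, $M_\bx$ adds boxes in decreasing order of height (Lemma~\ref{lem:descending}). This comes down to the way a generic subspace meets a flag. We do not need to know which boxes are added.
\item The bracket operators preserve regularity (Lemma~\ref{lem:closed}).
\item A union of bracket strings can be cut in only one way into symmetric chains that add elements in decreasing order (Proposition~\ref{prop:unique}).
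\end{enumerate}
None of these steps uses alignment. So we also obtain the crystal operators for general slope data that are not aligned, which answers part of a question in \cite[\S10]{ST}.

We use no results from \cite{ST}, but we do use some of its ideas. The description of the image of $M_\bx$, which we reprove in \S\ref{ss:proof1}, follows their method of counting tangent weights. The filtration by height, its behavior under a generic quotient, and the fact that a removable box just below an addable box of the same color violates regularity also appear there. Applying Grassmann bundles to an attracting set larger than the usual Lagrangian goes back to Nakajima \cite{Nak01}. Bracket strings form the symmetric chain decomposition of Greene and Kleitman \cite{GK}, which also arises from Aigner's greedy matching \cite{Aigner}. We do not know a reference for Proposition~\ref{prop:unique}, although it may well be known. A result in the same spirit is Losev's theorem \cite{Losev} that the axioms of a highest weight $\mathfrak{sl}_2$-categorification force the bracket rule, and we borrow the word ``family'' from that work.

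\section{Notation}

The following symbols recur throughout the paper.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
Notation & Description & First used\\ \hline
$A_\ii$, $R_\ii$ & Addable and removable boxes of color $\ii$ & \S\ref{ss:partitions}\\
$\bx$, $h$, $\kappa$ & Slope datum, height, and $\xi_x+\xi_y$ & \S\ref{ss:partitions}\\
$I(\bl)$ & Number of illegal triples & \S\ref{ss:partitions}\\
$[S]$, $\cW$, $q$, $\Delta$ & Laurent polynomials recording boxes & \S\ref{ss:partitions}\\
$\mM(\bfv)$, $\mL(\bfv)$, $d(\bfv)$ & Quiver varieties, and the dimension of $\mL(\bfv)$ & \S\ref{ss:quiver}\\
$\rho_c$, $\widehat P_0$ & Grassmann bundles, and the largest point over $P_0$ & \S\ref{ss:strings}\\
$p_\bl$, $M_\bx$ & Fixed points, and the labeling of components & \S\ref{ss:torus}
\end{tabular}
\end{center}

\section{Background}

Fix $n\ge2$, $\ell\ge1$ and a function $p\colon\{1,\dots,\ell\}\to\bz/n$. Let $\Lambda=\Lambda_{p(1)}+\dots+\Lambda_{p(\ell)}$.

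\subsection{Multi-partitions}\label{ss:partitions}

A {\bf box} is a triple $(k;i,j)$ of positive integers with $k\le\ell$. Its {\bf color} is $p(k)-i+j\in\bz/n$. We identify a multi-partition $\bl=(\lambda(1),\dots,\lambda(\ell))$ with the set of boxes $(k;i,j)$ such that $j\le\lambda(k)_i$. Its {\bf content} is the vector $\bfv=(v_\ii)$ counting its boxes of each color. Write $A(\bl)$ and $R(\bl)$ for the sets of addable and removable boxes, and $A_\ii(\bl)$ and $R_\ii(\bl)$ for those of color $\ii$. For a partition $\lambda$ with conjugate $\lambda'$, and any $b=(i,j)$, put $\arm_\lambda(b)=\lambda_i-j$ and $\leg_\lambda(b)=\lambda'_j-i$.

\begin{Definition}
A {\bf slope datum} is a tuple $\bx=(\xi_x,\xi_y,\xi_1,\dots,\xi_\ell)$ of positive real numbers. Put $\kappa=\xi_x+\xi_y$, and define the {\bf height} of a box by
\[
h(k;i,j)=\xi_k+(i-1)\xi_x+(j-1)\xi_y .
\]
The datum is {\bf general} if distinct boxes have distinct heights, and {\bf aligned} if $|\xi_k-\xi_{k'}|<\kappa$ for all $k,k'$.
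\end{Definition}

In \cite{ST} the numbers $\xi_x,\xi_y$ are called $\xi_\Omega,\xi_{\overline\Omega}$, and all heights are larger by the constant $\kappa$. From now on $\bx$ is a fixed general slope datum.

\begin{Definition}
A triple $(b,k,k')$ with $b\in\lambda(k)$ is {\bf illegal} for $\bl$ if
\begin{gather*}
p(k)-p(k')+\arm_{\lambda(k)}(b)+\leg_{\lambda(k')}(b)+1\equiv0\pmod n,\\
0<\xi_{k'}-\xi_k+\xi_x(\leg_{\lambda(k')}(b)+1)-\xi_y\arm_{\lambda(k)}(b)<\kappa .
\end{gather*}
Let $I(\bl)$ be the number of illegal triples. We call $\bl$ {\bf $\bx$-regular}, or just regular, if $I(\bl)=0$.
\end{Definition}

It is convenient to record boxes by Laurent monomials in variables $q_x,q_y,q_1,\dots,q_\ell$. Give $q_x,q_y,q_k$ the heights $\xi_x,\xi_y,\xi_k$ and the colors $-1,1,p(k)$, and extend both notions additively to monomials. We identify the box $(k;i,j)$ with $q_kq_x^{i-1}q_y^{j-1}$, which has the same height and color. Write $[S]$ for the sum of a finite set $S$ of boxes, and $*$ for the involution inverting every variable. Put
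\[
\cW=q_1+\dots+q_\ell,\qquad q=q_xq_y,\qquad \Delta=(1-q_x)(1-q_y)=q\Delta^* .
\]
Then
\begin{equation}\label{eq:corners}
\cW-\Delta[\bl]=[A(\bl)]-q[R(\bl)].
\end{equation}
Indeed, let $g$ be the indicator function of $\lambda(k)$, extended by $1$ where $i=0$ or $j=0$. The coefficient of $(k;i,j)$ on the left is $g(i-1,j)+g(i,j-1)-g(i,j)-g(i-1,j-1)$. This is $1$ if $(i,j)$ is addable, $-1$ if $(i-1,j-1)$ is removable, and $0$ otherwise. Counting the terms of color $\ii$ in \eqref{eq:corners} gives, for $\bl$ of content $\bfv$,
\begin{equation}\label{eq:weight}
|A_\ii(\bl)|-|R_\ii(\bl)|=m_\ii(\bfv):=|p^{-1}(\ii)|+v_{\ii-1}+v_{\ii+1}-2v_\ii .
\end{equation}

\subsection{Quiver varieties}\label{ss:quiver}

Let $W$ be the $\bz/n$-graded complex vector space with basis $w_1,\dots,w_\ell$, where $w_k$ has degree $p(k)$. Let $V$ be a graded space of dimension $\bfv$, and put $|\bfv|=\sum_\ii v_\ii$. Let $E$ be the space of quadruples of linear maps
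\[
x,y\colon V\to V,\qquad s\colon V\to W,\qquad t\colon W\to V
\]
of degrees $-1,1,0,0$. A quadruple is {\bf stable} if $V$ is generated by $\im t$ under $x$ and $y$. It is {\bf nilpotent} if all sufficiently long words in $x,y$ vanish, or equivalently all words of length $|\bfv|$. Nakajima's varieties are
\begin{align*}
\mM(\bfv)&=\{(x,y,s,t)\in E\text{ stable}\mid yx-xy+ts=0\}\big/\textstyle\prod_\ii \mathrm{GL}(V_\ii),\\
\mL(\bfv)&=\{[x,y,s,t]\in\mM(\bfv)\text{ nilpotent}\mid s=0\}.
\end{align*}
Put $d(\bfv)=\sum_\ii v_\ii\,(|p^{-1}(\ii)|+v_{\ii+1}-v_\ii)$.

\begin{Theorem}[{\cite[Theorem 5.8]{Nak94}, \cite[\S3]{Nak98}}]\label{thm:nak}
If nonempty, $\mM(\bfv)$ is smooth and quasi-projective of dimension $2d(\bfv)$, and $\mL(\bfv)$ is a closed subset of pure dimension $d(\bfv)$. The tangent space to $\mM(\bfv)$ at a point is the middle cohomology of
\[
\textstyle\bigoplus_\ii\mathrm{End}(V_\ii)\hookrightarrow E\twoheadrightarrow\bigoplus_\ii\mathrm{End}(V_\ii),
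\]
where the maps are the derivatives of the group action and of $yx-xy+ts$.
\end{Theorem}

\subsection{Crystal structure on quiver varieties}\label{ss:strings}

We recall the construction in \cite[\S4]{Nak98} and \cite[\S\S4.2--4.4]{Saito}, with all maps transposed to match our stability condition. Fix a color $\ii$. A point $P\in\mM(\bfv)$ gives a complex
\[
V_\ii\xrightarrow{\ \sigma=(x,y,s)\ }U:=V_{\ii-1}\oplus V_{\ii+1}\oplus W_\ii\xrightarrow{\ \tau=(y,-x,t)\ }V_\ii ,
\]
where $\tau$ is onto by stability. Call $\ker\sigma$ the {\bf socle} of $P$. Dividing $V$ by a subspace $S'$ of the socle gives a point $P/S'$ of a smaller quiver variety. Let $\mM_c(\bfv)$ be the locally closed subset where the socle has dimension $c$; it is open for $c=0$. Dividing by the whole socle defines
\[
\rho_c\colon\mM_c(\bfv+c\mathbf 1_\ii)\to\mM_0(\bfv),
\]
where $\mathbf 1_\ii$ is the $\ii$th unit vector.

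Put $m=m_\ii(\bfv)$. The map $\rho_c$ is a Grassmann bundle, with the following fibers. Let $P_0\in\mM_0(\bfv)$ have maps $\sigma_0,\tau_0$. The points over $P_0$, for all $c$ together, correspond to the subspaces $N$ with $\im\sigma_0\subseteq N\subseteq\ker\tau_0$: one takes $V_\ii=U/N$, with $\tau$ the projection and $\sigma$ induced by $\sigma_0\tau_0$. The choice $N=\im\sigma_0$ gives a point $\widehat P_0$ whose socle $S=\ker\tau_0/\im\sigma_0$ has dimension $m$. Thus
\begin{equation}\label{eq:fiber}
\rho_c^{-1}(P_0)=\{\widehat P_0/S'\mid S'\subseteq S\text{ has codimension }c\}.
\end{equation}
For $0\le c\le m$ this has dimension $c(m-c)=d(\bfv+c\mathbf 1_\ii)-d(\bfv)$.

Now let $\mX(\bfv)\subseteq\mM(\bfv)$ be closed subsets of dimension at most $d(\bfv)$, and suppose that a point lies in $\mX$ if and only if its quotient by its socle does. Call an irreducible component of $\mX(\bfv)$ {\bf large} if it has dimension $d(\bfv)$. A large component $Z_0$ that meets $\mM_0(\bfv)$ determines large components
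\[
Z_c=\overline{\rho_c^{-1}(Z_0\cap\mM_0(\bfv))},\qquad 0\le c\le m .
\]
We call $Z_0,\dots,Z_m$ an {\bf $\ii$-string}. Every large component $Z$ lies in exactly one $\ii$-string. Indeed, if its generic socle has dimension $c$, then $Z\cap\mM_c$ is a component of $\mX\cap\mM_c$. It is therefore the preimage of a unique component of $\mX\cap\mM_0$, whose closure is large by the dimension of the fibers.

This applies to $\mX=\mL$, all of whose components are large. On each $\ii$-string put $e_\ii Z_c=Z_{c-1}$ and $f_\ii Z_c=Z_{c+1}$, where $Z_{-1}=Z_{m+1}=0$. Write $\Irr$ for the set of irreducible components.

\begin{Theorem}[{\cite[\S4.6]{Saito}}]\label{thm:saito}
With these operators $\coprod_\bfv\Irr\mL(\bfv)$ is isomorphic to $B(\Lambda)$. Its highest weight element is the point $\mL(0)$.
\end{Theorem}

This is the crystal structure used in \cite[\S3.3]{ST}: by \eqref{eq:fiber}, the operator $e_\ii$ divides a generic point by a generic line in its socle.

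\subsection{Torus actions}\label{ss:torus}

The torus $T=(\bc^*)^{\ell+2}$ acts on $\mM(\bfv)$ by
\[
(q_x,q_y,q_1,\dots,q_\ell)\cdot[x,y,s,t]=[q_xx,\ q_yy,\ qD^{-1}s,\ tD],\qquad D=\mathrm{diag}(q_1,\dots,q_\ell).
\]
A multi-partition $\bl$ of content $\bfv$ gives a fixed point $p_\bl$. Its space $V$ has the boxes of $\bl$ as a basis, $x$ and $y$ multiply boxes by $q_x$ and $q_y$, $t(w_k)=q_k$, and $s=0$. Here boxes outside $\bl$ are read as zero.

Since $\bx$ is general, an expression $\xi_k-\xi_{k'}+\alpha\xi_x+\beta\xi_y$ with $\alpha,\beta\in\bz$ vanishes only if $k=k'$ and $\alpha=\beta=0$. So, given $\bfv$, we can choose a slope datum $\bx'$ with integer entries for which all such expressions with $|\alpha|,|\beta|\le|\bfv|+1$ have the same signs as for $\bx$. Let $z\in\bc^*$ act on $\mM(\bfv)$ through $(z^{\xi'_x},z^{\xi'_y},z^{\xi'_1},\dots,z^{\xi'_\ell})\in T$. For $Z\in\Irr\mL(\bfv)$, define
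\[
M_\bx(Z)=\bl\quad\text{if}\quad\lim_{z\to\infty}z\cdot P=p_\bl\ \text{ for generic }P\in Z .
\]
We will see in \S\ref{ss:proof1} that this is well defined and independent of $\bx'$. It is the map of \cite[\S6.1]{ST}, since any sufficiently late term of the approximating sequence used there can serve as $\bx'$.

\begin{Theorem}[{\cite[Theorem 4.1]{BB}}]\label{thm:BB}
Let $\bc^*$ act on a smooth quasi-projective variety, and consider a fixed point at which no tangent weight is zero. The points that converge to it as $z\to\infty$ form a locally closed subvariety. This is an affine space whose dimension is the number of negative tangent weights.
\end{Theorem}

\section{A characterization of the bracket rule}\label{sec:bracket}

Let $X$ be a finite set of real numbers. The {\bf word} of a subset $Y\subseteq X$ is obtained by listing $X$ in decreasing order from left to right, and writing ``$)$'' for elements of $Y$ and ``$($'' for the others. Cancel adjacent pairs ``$()$'' repeatedly, until what remains has the form $)\cdots)(\cdots($. Define $eY$ by deleting from $Y$ the rightmost uncanceled ``$)$'', and $fY$ by adding to $Y$ the leftmost uncanceled ``$($''. The result is $0$ if there is no such bracket.

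These operators do not change the canceled pairs. So the subsets of $X$ are partitioned into {\bf bracket strings} $Y,fY,\dots,f^mY$, where the uncanceled part of the word of $Y$ consists of $m$ symbols ``$($''. Define the {\bf weight} of a subset by $\wt Y=|X|-2|Y|$.

\begin{Definition}
A {\bf top-down chain} of length $m\ge0$ is a sequence of subsets $Y_0,\dots,Y_m$ of $X$ such that $\wt Y_0=m$ and $Y_j=Y_0\sqcup\{b_1,\dots,b_j\}$ for some $b_1>\dots>b_m$.
\end{Definition}

The weights along such a chain are $m,m-2,\dots,-m$. Every bracket string is a top-down chain. Not every top-down chain is a bracket string, but we have the following.

\begin{Proposition}\label{prop:unique}
Let $\cR$ be a union of bracket strings. The only partition of $\cR$ into top-down chains is its partition into bracket strings.
\end{Proposition}

\begin{proof}
Suppose that $\cR$ is nonempty and is partitioned into top-down chains. Let $m$ be the largest weight in $\cR$. No chain has length greater than $m$. So the chains of length $m$ start at the members of weight $m$, and end at the members of weight $-m$, using each exactly once. The same holds for the bracket strings of length $m$.

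Take $Y\in\cR$ of weight $m$. Suppose that its chain $Y=Y_0,\dots,Y_m$ adds $b_1>\dots>b_m$, and that its bracket string adds $u_1>\dots>u_m$. We claim that
\begin{equation}\label{eq:ineq}
b_j\le u_j\qquad(1\le j\le m).
\end{equation}
The part of the word of $Y$ strictly to the left of $u_j$ consists of canceled pairs and $u_1,\dots,u_{j-1}$, so it has $j-1$ more ``$($'' than ``$)$''. If $b_j>u_j$, then $b_1,\dots,b_j$ all lie in this part, so in the word of $Y_j$ the same part has $j+1$ more ``$)$'' than ``$($''. A ``$)$'' can only cancel with a bracket on its left, so $e^{j+1}Y_j\ne0$. This is a member of $\cR$ of weight $(m-2j)+2(j+1)=m+2$, a contradiction.

Now add up the elements of all members of $\cR$ of weight $-m$, and subtract the corresponding total for weight $m$. Computing the difference along the chains and along the bracket strings gives
\[
\sum_{Y\in\cR,\ \wt Y=m}(b_1+\dots+b_m)=\sum_{Y\in\cR,\ \wt Y=m}(u_1+\dots+u_m).
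\]
Hence \eqref{eq:ineq} is always an equality, and the chains of length $m$ are bracket strings. Remove them from $\cR$ and use induction on $|\cR|$.
\end{proof}

\section{Resulting realizations of $\asl_n$ crystals}\label{sec:results}

We now state the results, leaving their proofs to \S\ref{sec:proofs}.

\subsection{The image of $M_\bx$}

\begin{Theorem}\label{thm:image}
For every general slope datum $\bx$, the map $M_\bx$ is injective and its values are $\bx$-regular. If $\bx$ is also aligned, then every $\bx$-regular multi-partition is a value of $M_\bx$.
\end{Theorem}

\subsection{The crystal operators}

Given $\bl$ and $\ii$, list $A_\ii(\bl)\cup R_\ii(\bl)$ in decreasing order of height, writing ``$($'' for addable boxes and ``$)$'' for removable ones, and cancel as in \S\ref{sec:bracket}. Let $e_\ii^\bx$ remove the box of the rightmost uncanceled ``$)$'', and let $f_\ii^\bx$ add the box of the leftmost uncanceled ``$($''. As before, the result is $0$ if there is no such bracket. Let $B^\bx$ be the set of multi-partitions generated from the empty one by the operators $f_\ii^\bx$. Put $M_\bx(0)=0$.

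\begin{Theorem}\label{thm:crystal}
For every general slope datum $\bx$, every $Z\in\Irr\mL(\bfv)$ and every color $\ii$,
\[
M_\bx(e_\ii Z)=e_\ii^\bx M_\bx(Z)\qquad\text{and}\qquad M_\bx(f_\ii Z)=f_\ii^\bx M_\bx(Z).
\]
Consequently $\im M_\bx=B^\bx$, and $B^\bx$ is a realization of $B(\Lambda)$. If $\bx$ is aligned, then $B^\bx$ is the set of all $\bx$-regular multi-partitions.
\end{Theorem}

\begin{Remark}
Theorem~\ref{thm:image} and the aligned case of Theorem~\ref{thm:crystal} are the theorems of \cite[\S6.1 and \S6.2]{ST}.
\end{Remark}

\section{Proofs of results from Section \ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:image}}\label{ss:proof1}

For a word $\pi$ with $\alpha$ letters $x$ and $\beta$ letters $y$, put $h(\pi,k)=\xi_k+\alpha\xi_x+\beta\xi_y$. Let $\mA(\bfv)\subseteq\mM(\bfv)$ be the closed subset of nilpotent points such that
\begin{equation}\label{eq:attract}
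s\pi t(w_k)\in\operatorname{span}\{w_{k'}\mid\xi_{k'}>h(\pi,k)+\kappa\}\qquad\text{for all }\pi\text{ and }k.
\end{equation}
It contains $\mL(\bfv)$. For $P\in\mA(\bfv)$, filter $V$ by
\[
V^{\ge H}=\operatorname{span}\{\pi t(w_k)\mid h(\pi,k)\ge H\}.
\]
The maps $x$ and $y$ raise this filtration by $\xi_x$ and $\xi_y$. By \eqref{eq:attract}, $xy-yx=ts$ raises it by more than $\kappa$. So $x$ and $y$ commute on the associated graded space $\operatorname{gr}V$, which is therefore spanned by the classes of the vectors
\[
v_b=x^{i-1}y^{j-1}t(w_k),\qquad b=(k;i,j),
\]
with $v_b$ taken in degree $h(b)$. These degrees are distinct, so the nonzero classes form a basis. If the class of $v_b$ is zero, so are its images under $x$ and $y$. Hence the boxes with nonzero class form a multi-partition $\bl(P)$ of content $\bfv$. In short, \emph{the filtration jumps by one at the height of each box of $\bl(P)$, and nowhere else}.

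\begin{Lemma}\label{lem:limit}
For $P\in\mM(\bfv)$, the limit $\lim_{z\to\infty}z\cdot P$ exists if and only if $P\in\mA(\bfv)$. In that case it is $p_{\bl(P)}$.
\end{Lemma}

\begin{proof}
Write $h'$ and $\kappa'$ for $h$ and $\kappa$ computed with $\bx'$. If the limit exists, then any regular function that $z$ multiplies by a positive power of $z$ vanishes at $P$. So every nonempty word in $x,y$ has trace zero. The algebra spanned by these words then consists of nilpotent matrices, and hence $P$ is nilpotent. For a word $\pi$ of length less than $|\bfv|$, the $w_{k'}$-coefficient of $s\pi t(w_k)$ is multiplied by $z^{h'(\pi,k)+\kappa'-\xi'_{k'}}$. The choice of $\bx'$ now gives \eqref{eq:attract}.

Conversely, let $P\in\mA(\bfv)$. The vectors $v_b$ with $b\in\bl(P)$ and $h(b)\ge H$ form a basis of $V^{\ge H}$. Write $z\cdot P$ in the basis $z^{h'(b)}v_b$. The entries of $x$ and $y$ from $b$ to $b'$, of $t$ from $w_k$ to $b'$, and of $s$ from $b$ to $w_k$ are those of $P$, multiplied by $z$ to the powers
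\[
h'(b)+\xi'_x-h'(b'),\qquad h'(b)+\xi'_y-h'(b'),\qquad\xi'_k-h'(b'),\qquad h'(b)+\kappa'-\xi'_k .
\]
These have the same signs as the corresponding expressions in $\bx$. Entries with a positive exponent vanish, by the definition of the filtration and by \eqref{eq:attract}. Entries with exponent zero are exactly the entries $1$ of $p_{\bl(P)}$. The rest tend to zero.
\end{proof}

So $\mA(\bfv)$ is the finite disjoint union of the attracting sets $C_\bl=\{P\mid\bl(P)=\bl\}$ of the points $p_\bl$. Define
\begin{equation}\label{eq:chi}
\chi(\bl)=\cW[\bl]^*+q[\bl]\cW^*-\Delta[\bl][\bl]^* .
\end{equation}

\begin{Lemma}\label{lem:dim}
The set $C_\bl$ is a locally closed affine space of dimension $d(\bfv)-I(\bl)$. Moreover, $2I(\bl)$ is the number of monomials of $\chi(\bl)$, counted with multiplicity, that have color $0$ and height in the open interval $(0,\kappa)$.
\end{Lemma}

\begin{proof}
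At $p_\bl$, the torus scales the four kinds of entries in the previous proof by $q_xb/b'$, $q_yb/b'$, $q_k/b'$ and $qb/q_k$. It scales the entries of the first and last terms of the complex in Theorem~\ref{thm:nak} by $b/b'$ and $qb/b'$. In each case, the $\bz/n$-grading allows an entry exactly when its monomial has color $0$. Hence the character of the tangent space is the color $0$ part of $\chi(\bl)$.

We use the standard identity (see \cite[Theorem 2.11]{NY})
\begin{equation}\label{eq:hooks}
\chi(\bl)=\sum_{k,k'}\ \sum_{b\in\lambda(k)}\Big(u_{b,k,k'}+\frac q{u_{b,k,k'}}\Big),\qquad
u_{b,k,k'}=\frac{q_k}{q_{k'}}\,q_x^{-\leg_{\lambda(k')}(b)}q_y^{\arm_{\lambda(k)}(b)+1}.
\end{equation}
To check it in our conventions, sum the geometric series in $(1-q_y)[\bl]$ and $(1-q_x)[\bl]^*$ to get
\[
-\Delta[\bl][\bl]^*=\sum_{k,k'}\frac{q_k}{q_{k'}}\sum_{i,j\ge1}\big(q_y^{\lambda(k)_i}-1\big)\,q_y^{1-j}\,\big(q_x^{i-\lambda(k')'_j}-q_x^{i}\big).
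\]
The terms with a positive power of $q_y$ add up to $\sum u_{b,k,k'}-q[\bl]\cW^*$. So the two sides of \eqref{eq:hooks} agree in positive powers of $q_y$. Both sides are invariant under $F\mapsto qF^*$, so they agree in the other powers too.

Thus the tangent weights form $d(\bfv)$ pairs $u,q/u$. In each pair the heights are nonzero, have sum $\kappa>0$, and keep their signs when $\bx$ is replaced by $\bx'$. If the triple is illegal, both heights lie in $(0,\kappa)$. Otherwise one is negative and the other exceeds $\kappa$. This proves the second claim, and the first follows from Theorem~\ref{thm:BB}.
\end{proof}

It follows that $\dim\mA(\bfv)\le d(\bfv)$, and that
\begin{equation}\label{eq:bijection}
\bl\mapsto\overline{C_\bl}\ \text{ is a bijection from regular multi-partitions to large components of }\mA.
\end{equation}
Each component of $\mL(\bfv)\subseteq\mA(\bfv)$ has dimension $d(\bfv)$. So it equals $\overline{C_\bl}$ for a regular $\bl$, and $M_\bx$ sends it to $\bl$. Hence $M_\bx$ is well defined and injective, with regular values. If $\bx$ is aligned, then the span in \eqref{eq:attract} is always zero, so $s=0$ by stability and $\mA(\bfv)=\mL(\bfv)$. Then every regular $\bl$ occurs. \qed

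\subsection{Proof of Theorem \ref{thm:crystal}}\label{ss:proof2}

Fix a color $\ii$. Since $n\ge2$, boxes of color $\ii$ never share an edge. So adding or removing one does not affect whether another is addable or removable. The multi-partitions are therefore partitioned into {\bf families}
\[
\{\bmu\cup Y\mid Y\subseteq X\},\qquad\text{where }R_\ii(\bmu)=\varnothing\text{ and }X=A_\ii(\bmu).
\]
We have $R_\ii(\bmu\cup Y)=Y$ and $A_\ii(\bmu\cup Y)=X\setminus Y$. Identifying the boxes of $X$ with their heights puts each family in the setting of \S\ref{sec:bracket}. The operators $e^\bx_\ii,f^\bx_\ii$ become $e,f$, and by \eqref{eq:weight} a member of content $\bfv$ has weight $m_\ii(\bfv)$.

\begin{Lemma}\label{lem:closed}
The regular members of a family form a union of bracket strings.
\end{Lemma}

\begin{proof}
Since $\Delta=q\Delta^*$, the definition \eqref{eq:chi} gives
\[
\chi(\bmu\cup Y)-\chi(\bmu)=(\cW-\Delta[\bmu])[Y]^*+q[Y](\cW-\Delta[\bmu])^*-\Delta[Y][Y]^* .
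\]
By \eqref{eq:corners}, the color $\ii$ part of $\cW-\Delta[\bmu]$ is $[X]$. The color $0$ part of $\Delta$ is $1+q$. So the color $0$ part of the right side is
\[
[X][Y]^*+q[Y][X]^*-(1+q)[Y][Y]^*=\sum_{a\in X\setminus Y,\ r\in Y}\Big(\frac ar+\frac{qr}a\Big).
\]
By Lemma~\ref{lem:dim},
\[
I(\bmu\cup Y)=I(\bmu)+\#\{(a,r)\in(X\setminus Y)\times Y\mid 0<h(a)-h(r)<\kappa\}.
\]
A pair counted here is a ``$($'' to the left of a ``$)$'', at distance less than $\kappa$ in height. The segment from one to the other contains an adjacent pair ``$()$'', which is then also counted. So whether $\bmu\cup Y$ is regular depends only on $\bmu$ and on the adjacent pairs ``$()$'' in the word of $Y$. These are canceled pairs, so they do not change along a bracket string.
\end{proof}

Dividing a point by a subspace of its socle changes neither the maps $s\pi t$ nor whether the point is nilpotent. So \S\ref{ss:strings} applies to $\mX=\mA$, and the large components of $\mA$ are partitioned into $\ii$-strings. These include the $\ii$-strings of $\mL$.

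\begin{Lemma}\label{lem:descending}
Let $Z_0,\dots,Z_m$ be an $\ii$-string of $\mA$, and write $Z_c=\overline{C_{\bl_c}}$. Then $\bl_0,\dots,\bl_m$ is a top-down chain in a single family.
\end{Lemma}

\begin{proof}
Let $\bfv$ be the content of $\bl_0$, and put $Z_0^\circ=Z_0\cap\mM_0(\bfv)$. For each $c$, the set $C_{\bl_c}$ meets $\rho_c^{-1}(Z_0^\circ)$ in a dense open subset, whose image in $Z_0^\circ$ is dense and open. Choose $P_0$ in all $m+1$ of these images. Let $V$ be the space underlying $\widehat P_0$ and let $S\subseteq V_\ii$ be its socle. By \eqref{eq:fiber},
\[
\bl_c=\bl(\widehat P_0/S')\qquad\text{for generic }S'\subseteq S\text{ of codimension }c .
\]
In particular $\bl_m=\bl(\widehat P_0)$.

The filtration of $V/S'$ is the image of the filtration of $V$. So $\bl(\widehat P_0/S')$ is obtained from $\bl_m$ by deleting the boxes at whose heights $S'\cap V^{\ge H}$ jumps. For $S'=S$ there are $m$ such boxes, all of color $\ii$. Call them $b_1,\dots,b_m$, in decreasing order of height. The spaces $S_j=S\cap V^{\ge h(b_j)}$ form a complete flag in $S$, and a generic $S'$ of codimension $c$ has $\dim(S'\cap S_j)=\max(0,j-c)$. Its jumps are therefore at $b_{c+1},\dots,b_m$. Hence
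\[
\bl_c=\bl_m\setminus\{b_{c+1},\dots,b_m\}=\bl_0\sqcup\{b_1,\dots,b_c\}.
\]
Each step adds one box of color $\ii$, so the sequence stays in one family. Finally, $\bl_0$ has weight $m_\ii(\bfv)=m$.
\end{proof}

By \eqref{eq:bijection} and Lemma~\ref{lem:descending}, the $\ii$-strings of $\mA$ partition the regular members of each family into top-down chains. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:unique}, these chains are bracket strings. In particular, $M_\bx$ maps each $\ii$-string of $\mL$, in order, onto a bracket string. This says exactly that $M_\bx$ intertwines $e_\ii,f_\ii$ with $e_\ii^\bx,f_\ii^\bx$.

By Theorem~\ref{thm:saito}, the components of $\mL$ form a copy of $B(\Lambda)$, generated from $\mL(0)$ by the operators $f_\ii$. Since $M_\bx$ is injective and sends $\mL(0)$ to the empty multi-partition, it is an isomorphism onto $B^\bx$. The last statement of the theorem now follows from Theorem~\ref{thm:image}. \qed

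\section{Questions}

We end with two parts of the questions in \cite[\S10]{ST} that our argument does not settle. Both concern general slope data that are not aligned.

\begin{Question}
Is there a non-recursive test for a regular multi-partition to lie in $B^\bx$?
\end{Question}

\noindent
Theorem~\ref{thm:crystal} gives a recursive one: apply operators $e_\ii^\bx$ for as long as possible, and see whether the result is empty.

\begin{Question}
Is the set of all regular multi-partitions the crystal of an integrable $\asl_n$-module, and if so, of which one?
\end{Question}

\noindent
By \S\ref{ss:proof2} this set is closed under the bracket operators, and they agree with the geometric operators on the large components of $\mA$. However, the proof treats one color at a time, so outside $B^\bx$ it says nothing about how different colors interact.

\end{document}
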